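\documentclass[aps,pra,preprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{Sharp stability threshold and a second stability window for high-charge vortex solitons in the fractional cubic-quintic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study energy-minimizing vortex solitons (VSs) of large vorticity $s$ in the two-dimensional fractional Schr\"odinger equation with the cubic-quintic nonlinearity and L\'evy index $1<\alpha<2$. At powers of order $s^{2\alpha/(\alpha-1)}$ they are flat annuli, with a ratio of radii $x$ fixed by the power. We prove that their spectral stability is governed by one explicit quartic polynomial for each azimuthal index. Stable VSs of every sufficiently large vorticity follow for all $1<\alpha<2$. For $\alpha\ge3/2$ the threshold is sharp: the VSs are stable if $3(x^\alpha-1)>\alpha(x+1)$ and unstable under the opposite inequality. Near $\alpha=1$, apart from a sequence of exceptional indices, no single threshold exists. Thin rings with $x\approx1+2(\alpha-1)$ form a second stability window, separated from the stable wide rings by unstable ones.
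\end{abstract}

\maketitle

\section{Introduction}

Self-trapped beams that carry vorticity tend to break into filaments, and competing nonlinearities can prevent this. For the cubic-quintic (CQ) medium with ordinary diffraction, stable vortex solitons (VSs) were seen in simulations by Quiroga-Teixeiro and Michinel \cite{QM}. Pego and Warchall \cite{PW} found numerically that vorticities $s\le5$ have stability intervals of width roughly proportional to $s^{-2}$, and formally described the high-charge profile as a pair of fronts. Davydova and Yakimenko \cite{DY} attributed the stabilization to surface tension. Approximate thresholds were derived in Ref.~\cite{Caplan} and, for quantum droplets, in Ref.~\cite{Li18}. For pure self-focusing, Mizumachi \cite{Miz} proved instability at large $s$.

Fractional diffraction \cite{Laskin,Longhi} was added to this problem by Li, Malomed and Mihalache \cite{LMM}. They computed VSs with $s=1,2,3$ at six values of the L\'evy index $\alpha$, and tabulated the powers above which the VSs are stable. Those powers grow steeply with $s$, and the data for $s=2$ change abruptly between $\alpha=1.3$ and $\alpha=1$. Subsequent work is reviewed in Ref.~\cite{Review}, and moving VSs were computed in Ref.~\cite{Moving}. We know of no published stability proof for free-space fractional VSs, and no formula for their threshold.

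Here we supply both for large $s$, and we show that the picture of a single threshold fails near $\alpha=1$. The picture of a liquid ring bounded by two fronts comes from Refs.~\cite{PW,DY}. Passing to a sharp-interface limit in the second variation is familiar for Allen--Cahn energies \cite{LS}. The new elements are the limiting problem for fractional diffraction, its justification with control of all azimuthal indices, and its solution.

Section~\ref{model} states the model and the theorems, Sec.~\ref{results} proves them, and Sec.~\ref{concl} discusses their scope.

\section{The model}\label{model}

We fix $1<\alpha<2$ and consider
\begin{equation}
i\Psi_\zeta-(-\nabla_\perp^2)^{\alpha/2}\Psi+|\Psi|^2\Psi-|\Psi|^4\Psi=0 .
\end{equation}
Throughout,
\[
\eta=\alpha-1,\quad \nu=1-\frac\alpha2,\quad \rho=\frac34,\quad R=s^{\alpha/\eta},\quad W(U)=\frac13U^2(\rho-U^2)^2 .
\]
A VS will mean a solution $\Psi=e^{i\beta\zeta}\psi$ in which $\psi=U(r)e^{is\theta}$ minimizes
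\[
E=\frac1{2\pi R}\int_{\mathbb R^2}\Big(|(-\nabla_\perp^2)^{\alpha/4}\psi|^2+W(|\psi|)\Big)
\]
among fields of this form with given power $P=\int|\psi|^2$. The Hamiltonian is $2\pi RE-3P/16$. A VS is \emph{spectrally stable} if the full two-dimensional linearization has no eigenvalue with nonzero real part. The essential spectrum is always imaginary.

The surface tension is
\[
\sigma=\min\Big\{\int_{\mathbb R}\big(|(-\partial_y^2)^{\alpha/4}u|^2+W(u)\big)dy:\ u(-\infty)=0,\ u(+\infty)=\sqrt\rho\Big\}.
\]
By Theorem 2 of Ref.~\cite{PSV}, the minimizer $u_*$ exists, is unique up to translation and is strictly increasing, with $u_*'=O(|y|^{-1-\alpha})$. (Minimality under compactly supported changes, as proved there, is global for $\alpha>1$ by density in $H^{\alpha/2}$.) The maximum principle gives $u_*'>0$. We normalize $u_*(0)=1/4$. Scaling shows that the first term contributes $\sigma/\alpha$ to the minimum.

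For $x>1$ define
\begin{equation}\label{Pi}
G=\frac{x^\alpha-1}{\alpha(x+1)},\qquad a=\frac1x\Big(\frac{\alpha\rho G}{\sigma}\Big)^{1/\eta},\qquad \Pi(x)=\pi\rho a^2(x^2-1).
\end{equation}
Both $G$ and $\Pi$ increase from $0$ to $\infty$. A VS with $P\simeq\Pi(x)R^2$ will turn out to fill the annulus $aR<r<xaR$. We call the ratio $x$ \emph{stable} (\emph{unstable}) if there are $s_0,\epsilon>0$ such that, for all $s\ge s_0$ and $|P/R^2-\Pi(x)|<\epsilon$, VSs exist and all of them are spectrally stable (unstable). Both sets of ratios are open.

For an azimuthal index $J\ge1$ put
\begin{gather*}
T=1+(J^2-1)x^{-\eta}G,\qquad S=(J^2-1)G-1,\qquad \kappa=\sqrt{\nu^2+\eta J^2},\\
\ell=\ln x,\qquad K=\kappa\coth\kappa\ell,\qquad c_\pm=K\pm\nu,\qquad c_0=\kappa/\sinh\kappa\ell,
\end{gather*}
so that $c_+c_--c_0^2=\eta J^2$. The dispersion polynomial is
\begin{equation}\label{quartic}
\mathcal D_J(\omega)=\big[c_+T-(J-\omega)^2\big]\big[c_-S-(J-x^\alpha\omega)^2\big]-c_0^2\,TS .
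\end{equation}

\begin{theorem}\label{T1}
If $\mathcal D_J$ has four distinct real roots for every integer $J\ge2$, then $x$ is stable. If some $\mathcal D_J$ has a nonreal root $\omega$, then $x$ is unstable. In that case, as $s\to\infty$ and $P/R^2\to\Pi(x)$, a mode of index $J$ grows at the rate $\alpha a^{-\alpha}(|\operatorname{Im}\omega|+o(1))/(sR)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $x_*\in(5/3,2)$ be the root of $3(x^\alpha-1)=\alpha(x+1)$.

(a) For every $1<\alpha<2$, all sufficiently large $x$ are stable.

(b) For $13/10\le\alpha<2$, all $x>x_*$ are stable, and all $x$ slightly below $x_*$ are unstable. For $3/2\le\alpha<2$, all $1<x<x_*$ are unstable. These instabilities have $J=2$.

(c) For all $\alpha$ close to $1$, except for a sequence tending to $1$, there is an open interval of stable ratios containing a point $x_0=1+2\eta+O(\eta^2)$. For each fixed $\mu>0$ with $\mu\ne2$, the ratio $1+\mu\eta$ is unstable when $\alpha$ is close enough to $1$.
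\end{theorem}

In terms of the power, the boundary in (b) is
\begin{equation}\label{Pmin}
P_{\min}\simeq\frac{3\pi}4\,(1-x_*^{-2})\Big(\frac{\alpha}{4\sigma}\Big)^{2/(\alpha-1)}s^{2\alpha/(\alpha-1)} .
\end{equation}
Parts (a) and (c), with $\mu=3$, show that the stable set is disconnected for nonexceptional $\alpha$ near $1$.

\section{Analytical results}\label{results}

In Secs.~\ref{method}--\ref{linear} we fix $\alpha$ and $x$, and take any sequence with $s\to\infty$ and $P/R^2\to\Pi(x)$. The constants $c,C>0$ do not depend on $s$. Norms and inner products without subscripts are those of $L^2(dt)$, and $\Delta u=u(t)-u(t')$.

\subsection{The method}\label{method}

Set $r=Re^t$ and multiply radial functions by $e^{\nu t}$. In the sector $e^{im\theta}$ the diffraction energy then becomes a Fourier multiplier \cite[Theorem 1.1]{DG}. With $f=e^{\nu t}U$,
\[
E=\ip f{A_sf}+R\int W(U)e^{2t}dt,\qquad
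A_m(\tau)=\Big(\frac2s\Big)^\alpha\left|\frac{\Gamma\big(\frac{|m|+1+i\tau}2+\frac\alpha4\big)}{\Gamma\big(\frac{|m|+1+i\tau}2-\frac\alpha4\big)}\right|^2 .
\]
The operators $A_m$ increase with $|m|$, because the power $\alpha/2$ is operator monotone. Let $\lambda=1+\alpha/2$, and let $\gamma_n$ be the constant in the singular-integral form of the fractional Laplacian on $\mathbb R^n$. Then
\[
\ip u{A_mu}=A_m(0)\|u\|^2+\frac12\iint k_m(t-t')|\Delta u|^2,\qquad
k_m(t)=\frac{\gamma_2}{s^\alpha}\int_{-\pi}^\pi\frac{\cos m\theta\,d\theta}{(2\cosh t-2\cos\theta)^\lambda}.
\]
The kernel is proportional to $\int_0^\infty\xi^{\lambda-1}e^{-\xi\cosh t}I_m(\xi)d\xi$, where $I_m$ is the modified Bessel function. Hence it is positive and decreases in $|t|$ and in $m\ge0$. Moreover,
\begin{equation}\label{kernel}
\begin{gathered}
k_m(t)\le Cs^{-\alpha}(1+|t|^{-1-\alpha})e^{-(\lambda+m/2)|t|},\\
s^\alpha|t|^{1+\alpha}k_m(t)\to\gamma_1\quad\text{as }(1+m)|t|\to0 .
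\end{gathered}
\end{equation}
For the bound, the binomial series makes $s^\alpha k_m$ a multiple of $\sum_nb_nb_{n+m}e^{-(\lambda+m+2n)|t|}$, with $b_n=(\lambda)_n/n!\le C(1+n)^{\alpha/2}$. For the limit, substitute $\theta=|t|\xi$.

Put
\[
D_J=\tfrac12(A_{s+J}+A_{s-J})-A_s,\qquad B_J=\tfrac12(A_{s+J}-A_{s-J}),\qquad \Lambda=(1+\tau^2/s^2)^{1/2}.
\]
Stirling's formula gives $s^\alpha A_m=|m+i\tau|^\alpha(1+O(|m+i\tau|^{-2}))$, and this expansion may be differentiated. Thus $s^2\int t^2k_s\,dt\to\alpha$. For fixed $J$, with relative errors tending to zero uniformly in $\tau$,
\begin{equation}\label{fixedJ}
A_{s\pm J}\simeq\Lambda^\alpha,\qquad sB_J\simeq\alpha J\Lambda^{\alpha-2},\qquad s^2D_J\simeq\tfrac\alpha2J^2\Lambda^{\alpha-4}(\eta+\tau^2/s^2).
\end{equation}
Also $\partial_m^2|m+i\tau|^\alpha\ge\alpha\eta|m+i\tau|^{\alpha-2}$. Integration in $m$ gives
\begin{equation}\label{allJ}
D_J\ge c(J/s)^2\Lambda^{\alpha-2},\qquad sB_J(0)\le CJ\qquad(1\le J\le s).
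\end{equation}
(Bounded values of $|m+i\tau|$ occur only for $J=s-O(1)$, and contribute a relative error $O(s^{-\alpha})$.) Finally, $B_J(\tau)\to0$ as $\tau\to\infty$. So $B_J$ is the convolution with $(k_{s-J}-k_{s+J})/2\ge0$, and $sB_J$ has norm at most $CJ$ on $L^2$ and on $L^\infty$.

We shall repeatedly use the following localization identity for real functions, which also yields the ground-state representation \cite{FLS}:
\begin{equation}\label{IMS}
\ip{\phi u}{A_m(\tilde\phi u)}=\ip{\phi\tilde\phi u}{A_mu}+\frac12\iint k_m\,\Delta\phi\,\Delta\tilde\phi\;u(t)u(t').
\end{equation}

\subsection{Vortex-soliton solutions}

\begin{lemma}\label{profile}
For large $s$, VSs exist, and up to a constant phase they satisfy $0<U\le1$ for $r>0$. There are points $t_1\to\ln a$ and $t_2\to\ln(xa)$ with $U(t_i)=1/4$ such that the following hold. Let $I=[t_1,t_2]$ and $y=Re^{t_i}(t-t_i)$. Upper signs refer to $i=1$.

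(i) Near $t_i$, $U\to u_*(\pm y)$ in $C^1_{\rm loc}$.

(ii) Outside the two windows $|y|\le L$, the supremum of $|U-\sqrt\rho\,1_I|$ tends to $0$ as $s\to\infty$ and then $L\to\infty$.

(iii) $f\le Ce^{-4|t|}$, and $R(3/16-\beta)\to a^{-\alpha}(1+x^{-\eta})/(1+x)$.
\end{lemma}

\begin{proof}
\emph{The limiting problem.} We may write
\begin{equation}\label{EU}
E=e_s\|f\|^2+\frac12\iint k_s\,e^{\nu(t+t')}|\Delta U|^2+R\int W(U)e^{2t}dt,
\end{equation}
where $e_s=A_s(0)-\int(\cosh\nu t-1)k_s\,dt\to1$. Place truncated copies of $u_*$ at radii $r_1R<r_2R$. By Eq.~(\ref{kernel}), $R^\eta=s^\alpha$ and $s/R\to0$, the limiting energy can be made arbitrarily close to
\begin{equation}\label{E0}
\rho\int_{r_1}^{r_2}r^{1-\alpha}dr+\sigma(r_1+r_2).
\end{equation}
At fixed area, this expression has a minimum, and $r_1>0$ there because $2-\alpha<1$. The Lagrange conditions are
\[
r_1^{-\alpha}-\frac\sigma{\rho r_1}=\delta_0=r_2^{-\alpha}+\frac\sigma{\rho r_2}.
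\]
They give Eq.~(\ref{Pi}) with $r_1=a$ and $r_2=xa$, and $\delta_0$ is the limit in (iii). The minimizer is unique since $\Pi$ is monotone. Dilation shows that the minimal energy per unit area decreases strictly with the area. A union of several annuli therefore costs strictly more.

\emph{Existence.} The trial functions have $E=O(1)$ and $P\asymp R^2$, so the infimum of the Hamiltonian is negative. Radial functions in $H^{\alpha/2}(\mathbb R^2)$ embed compactly in $L^4$ \cite{Lions}. Applying this to $|\psi|$, we find that the Hamiltonian of a weak limit of a minimizing sequence is at most the infimum. If power were lost, a dilation restoring it would go below the infimum. Hence a minimizer exists.

Since $k_s>0$, its phase is constant and $U>0$. Dilation gives
\begin{equation}\label{virial}
R(3/16-\beta)\int U^2e^{2t}dt=\nu\ip f{A_sf}+R\int W(U)e^{2t}dt ,
\end{equation}
so $\beta\to3/16$. Testing the equation with $(U-1)_+$ gives $U\le1$. The kernel of $[(-\nabla_\perp^2)^{\alpha/2}+\beta]^{-1}$ lies in $W^{1,1}$ because $\alpha>1$. Thus all derivatives of $\psi$ are square integrable and uniformly bounded.

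\emph{Fronts.} Each point with $U=1/4$ and $r\ge1$ has a unit $r$-neighborhood whose potential energy is at least $ce^t$. Pass to a subsequence. On each half-line $t\ge-t_0$, these points then form finitely many clusters, of bounded $r$-diameter and diverging separation. Around a cluster, $U$ converges to a finite-energy function whose limits at $\pm\infty$ lie in $\{0,\sqrt\rho\}$.

By Fatou's lemma, a cluster costs at least $\sigma e^t$ if the two limits differ, and at least $ce^t$ otherwise. Between clusters, $U$ converges in measure to one of the wells. No power is lost at $t=-\infty$, since $U\le1$, or at $t=+\infty$, where $W(U)\ge cU^2$. Hence $\liminf E$ is at least the sum of (\ref{E0}) over a union of annuli of the prescribed total area.

Comparison with the upper bound leaves exactly two clusters, at $\ln a$ and $\ln(xa)$. Their limits are optimal fronts, and no energy is left over. This proves (i), and the bound on $U_r$ then gives (ii) on each half-line $t\ge-t_0$. Each term in Eq.~(\ref{EU}) converges, so Eq.~(\ref{virial}) gives the limit for $\beta$.

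\emph{The core.} Let $\Xi=E[U]/\int U^2e^{2t}dt=O(1)$. By dilation, every profile $V$ of no greater power satisfies $E[V]\ge\Xi\int V^2e^{2t}dt$. Choose $t_0$ so that $\Xi e^{-\alpha t_0}\le1/3$ and $1-t_0<\ln a$, and fix $0<\epsilon<1/4$. For large $s$ we have $U\le\epsilon$ on $[-t_0,1-t_0]$.

Take $V=[\min(U,2\epsilon-U)]_+$ for $t<-t_0$, and $V=U$ elsewhere. Then $W(V)\le W(U)$. Also $|\Delta V|\le|\Delta U|$, except for pairs with $t<-t_0$ and $t'>1-t_0$. For those pairs,
\[
|\Delta V|^2-|\Delta U|^2\le2\epsilon^{-1}(U^2-V^2)(t),
\]
and the kernel is exponentially small. Therefore
\[
0\le E[V]-\Xi\int V^2e^{2t}dt\le-\tfrac12\int(U^2-V^2)e^{2\nu t}dt .
\]
So $V=U$, which means $U\le\epsilon$ in the core. This completes (ii).

\emph{Tails.} By (i) and (ii), $U\ge1/4$ on $I$ and $U\le1/4$ outside it. Outside $I$ we thus have $\beta-U^2+U^4\ge1/8$, and so $A_sf\le0$. On the other hand, $A_se^{\pm4t}>0$ by Eq.~(\ref{kernel}). The maximum principle gives $f\le Ce^{\pm4t}$.
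\end{proof}

\subsection{The linear-stability analysis}\label{linear}

Perturb the VS as
\[
\Psi=e^{i\beta\zeta+is\theta}\big[U+u_+e^{iJ\theta-i\Omega\zeta}+\bar u_-e^{-iJ\theta+i\bar\Omega\zeta}\big],\qquad \Omega=\frac{\alpha a^{-\alpha}}{sR}\,\omega .
\]
It suffices to take $J\ge0$. Put $p=e^{\nu t}(u_++u_-)$, $sv=e^{\nu t}(u_+-u_-)$ and $X=(p,sv)$. Define
\[
L_\pm=A_s+Re^{\alpha t}V_\pm,\qquad V_+=\beta-3U^2+5U^4,\qquad V_-=\beta-U^2+U^4 .
\]
The linearized equation is $H_J(\omega)X=0$, where $H_J(\omega)=H_J(0)-\omega\Sigma$ has the form
\begin{equation}\label{H}
\begin{split}
H_J(\omega)[X]={}&\ip p{(L_++D_J)p}+s^2\ip v{(L_-+D_J)v}\\
&+2\RE\ip p{sB_Jv}-2\omega\alpha a^{-\alpha}\RE\ip p{e^{\alpha t}v}.
\end{split}
\end{equation}
An eigenvector with nonreal $\omega$ has $\Sigma[X]=H_J(0)[X]=0$. It is therefore a null vector of the form $H_J(\omega')$ for every real $\omega'$.

\subsubsection{Displacements of the fronts}

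Let $M=L_++D_1$, $z=e^{(\nu-1)t}U_t$ and $\|p\|_E^2=\ip p{A_sp}+R\|e^{\alpha t/2}p\|^2$. Translation invariance gives $H_1(0)Z=0$ for $Z=(z,-se^{-t}f)$. In particular,
\begin{equation}\label{Mz}
Mz=sB_1(e^{-t}f),\qquad \|Mz\|+\|Mz\|_\infty\le C .
\end{equation}
Fix smooth cutoffs $0\le\phi_i\le1$ with small disjoint supports, equal to $1$ near $\lim t_i$. Set $p_i=-e^{t_i}\phi_iz$. In limiting formulas, $t_i$ stands for its limit.

\begin{lemma}\label{amp}
(i) The density of the measure $p_i\,dt$ with respect to $dy$ converges in $L^1\cap L^2$ to $\mp e^{\nu t_i}u_*'(\pm y)$.

(ii) Let $v$ be uniformly bounded. Suppose that $v(t_i+\xi/s)$ tends to a constant $v_i$ on the side of $I$ and to $0$ on the other side, locally uniformly in $\xi\ne0$. Then, for fixed $J$, $\ip{p_i}{sB_Jv}\to\mp\frac12\alpha J\sqrt\rho\,e^{\nu t_i}v_i$.

(iii) We have $|\ip p{Mp_i}|\le o(1)\|p\|_E$ for all $p$, and
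\[
\ip{p_i}{Mp_j}\to\pm\tfrac12\alpha\rho\, e^{2\nu t_i}\delta_{ij},\qquad \ip{p_i}{D_1p_j}\to\tfrac12\sigma e^{t_i}\delta_{ij}.
\]

(iv) If $p\perp p_1,p_2$, then $\ip p{Mp}\ge c\|p\|_E^2$.
\end{lemma}

\begin{proof}
Let $\bar A=A_s+D_1$, with kernel $\bar k>0$. Outside fixed windows $|y|\le L_0$ we have $V_+\ge c$, so
\begin{equation}\label{window}
\ip p{Mp}\ge c\|p\|_E^2-CR\int_{|y|\le L_0}|p|^2dt .
\end{equation}
In the windows $|z|\le CR$. Hence Eq.~(\ref{Mz}) gives $\|z\|_E\le CR$, and $\int z^2dt\le CR$ on each fixed compact set.

Let $\phi$ be a fixed cutoff with compact support away from the fronts. Let $\tilde\phi$ be another one, equal to $1$ near that support. Equations (\ref{kernel}), (\ref{IMS}) and (\ref{window}) give
\[
\|\phi z\|_E^2\le C\|\phi z\|+Cs^{-2}\|\tilde\phi z\|^2+o(1).
\]
Since $\|\phi z\|^2\le C\|\phi z\|_E^2/R$, one application gives $\|\phi z\|\to0$ for every such $\phi$. A second application gives
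\begin{equation}\label{bulk}
\|\phi z\|_E\to0 .
\end{equation}

(i) Let $\phi_L$ be a cutoff equal to $1$ for $|y|\le L$ and to $0$ for $|y|\ge2L$. Then $|\bar A\phi_i|\le C$ and $|\bar A\phi_L|\le C(1+RL^{-\alpha})$. Both functions are exponentially small at fixed distances from the supports. Testing Kato's inequality $M|z|\le|Mz|$ with $\phi_i-\phi_L$ gives
\[
\int(\phi_i-\phi_L)|z|\,dt\le o(1)+C(L^{-\alpha}+R^{-1})\int\phi_i|z|\,dt .
\]
By Lemma~\ref{profile}(i), $\limsup\int\phi_L|z|\,dt$ is bounded independently of $L$. For large $L$, the left side therefore has upper limit at most $CL^{-\alpha}$. This proves convergence in $L^1$. The densities are uniformly bounded, so they also converge in $L^2$.

(ii) In the variable $\xi=st$, the kernels of $sB_J$ are positive and even. By Eq.~(\ref{fixedJ}) and L\'evy's continuity theorem, they converge weakly to an integrable even kernel of mass $\alpha J$. Since $s/R\to0$, we get $sB_Jv\to\alpha Jv_i/2$ on each window. Now apply (i).

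(iii) Write $M(\phi_iz)=\phi_iMz+[\bar A,\phi_i]z$. The first term pairs with $p$ to at most $CR^{-1/2}\|p\|_E$. In the second, split $z=\phi z+(1-\phi)z$, with $\phi=1$ near the support of $\phi_i'$. The part $\phi z$ contributes $o(1)\|p\|_E$ by Eq.~(\ref{bulk}), and the other part at most $CRe^{-cs}\|p\|$.

Similarly, Eqs.~(\ref{IMS}) and (\ref{bulk}) give $\ip{\phi_iz}{M\phi_jz}=\ip{\phi_i\phi_jz}{Mz}+o(1)$. The limit follows from Eq.~(\ref{Mz}) as in (ii).

For $D_1$, substitute $\tau=Re^{t_i}\xi$. The symbol is bounded by $Cs^{-\alpha}|\tau|^{\alpha-2}$, and is asymptotic to $\frac\alpha2s^{-\alpha}|\tau|^{\alpha-2}$ for $\xi\ne0$. By (i), the diagonal terms tend to $\frac\alpha2e^{t_i}\int|(-\partial_y^2)^{\alpha/4}u_*|^2dy=\frac12\sigma e^{t_i}$. The off-diagonal term tends to zero by the Riemann--Lebesgue lemma.

(iv) Suppose that $\|p\|_E=1$ and $\ip p{Mp}\le o(1)$ along a subsequence. In the variable $y$, $p$ has local weak limits $u_i\in H^{\alpha/2}$, which are orthogonal to $u_*'(\pm y)$ by (i). The operator $(-\partial_y^2)^{\alpha/2}+W''(u_*)/2$ has the positive zero mode $u_*'$. It is thus nonnegative, with a one-dimensional kernel. Fatou's lemma forces $u_i=0$. The last term of Eq.~(\ref{window}) then tends to zero, a contradiction.
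\end{proof}

\subsubsection{Perturbations of the phase}

Put $\chi=v/f$. Since $L_-f=0$,
\begin{equation}\label{Q}
Q(v):=s^2\ip v{L_-v}=\frac{s^2}2\iint k_s\,f(t)f(t')|\Delta\chi|^2 .
\end{equation}
Let $\hat\chi$ extend $\chi|_I$ to the line by repeated reflection, and write $v=f\hat\chi+v^{\rm out}$.

\begin{lemma}\label{phase}
For $1\le J\le s$,
\begin{gather}
s^2\|v^{\rm out}\|_E^2+s\|v^{\rm out}\|_\infty^2\le CQ,\label{out}\\
\|v\|_\infty^2\le C(Q/J+J\|v\|^2),\qquad \|v\|^2\le C\big(\ip v{\Lambda^{\alpha-2}v}+Q/s^2\big).\label{trace}
\end{gather}
If $Q+\|v\|^2$ is bounded, a subsequence of $\chi$ converges uniformly on $I$ to an $H^1$ function.
\end{lemma}

\begin{proof}
Folding the line onto $I$ does not increase distances, $k_s$ decreases in $|t|$, and $f\ge c$ on $I$. Together with Lemma~\ref{profile}(iii), this gives $Q(f\hat\chi)\le CQ(v)$, and hence $Q(v^{\rm out})\le CQ(v)$. On the support of $v^{\rm out}$ we have $V_-\ge1/8$. Also $\int d\tau/A_s\le Cs$. These facts prove Eq.~(\ref{out}).

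On an interval of length $c/s$ in $I$, Eq.~(\ref{kernel}) gives $k_s(t-t')\ge cs^{-\alpha}|t-t'|^{-1-\alpha}$. As $\alpha>1$, Morrey's inequality bounds the squared oscillation of $\chi$ there by $C/s$ times that interval's share of $Q$. So $\chi$ is within $C(Q/s)^{1/2}$ of a piecewise linear function whose Dirichlet integral is at most $CQ$. This proves the compactness and the first bound in Eq.~(\ref{trace}).

For the second bound, take a smooth mollifier $\varrho\ge0$ of width $c/s$. Then $\varrho\le Ck_s$, $\varrho*f\ge c$ on $I$, and $\|\varrho*v\|^2\le C\ip v{\Lambda^{\alpha-2}v}$. The Cauchy--Schwarz inequality gives $\|\varrho*v-\chi\,(\varrho*f)\|_{L^2(I)}^2\le CQ/s^2$. This bounds $\|\chi\|_{L^2(I)}$, and hence $\|v\|$.
\end{proof}

From now on we decompose $p=h_1p_1+h_2p_2+p^\perp$ orthogonally and use the norm
\[
\|X\|_s^2=|h|^2+\|p^\perp\|_E^2+Q(v)+\|v\|^2 .
\]

\subsubsection{Large azimuthal indices}

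\begin{lemma}\label{large}
There is a $J_0$ such that $H_J(0)>0$ for all $J\ge J_0$ and all large $s$.
\end{lemma}

\begin{proof}
The diffraction part of $H_J$ is $\frac12\sum_\pm\ip{p\pm sv}{A_{s\pm J}(p\pm sv)}$. It increases with $J$ for $J\ge s$, so we may assume $J\le s$.

Suppose first that $X$ is supported in $t\ge t_1-3$, and put
\[
N=J^2|h|^2+\|p^\perp\|_E^2+Q+J^2\|v\|^2 .
\]
Lemma~\ref{amp} gives
\[
\ip p{Mp}\ge c\|p^\perp\|_E^2-C|h|^2,\qquad \ip p{D_1p}\ge c|h|^2-Cs^{-2}\|p^\perp\|^2 .
\]
For large $J$, Eq.~(\ref{allJ}) gives $D_J-D_1\ge cJ^2D_1$. The support condition gives $\|p^\perp\|\le CR^{-1/2}\|p^\perp\|_E$. Using Eqs.~(\ref{allJ}) and (\ref{trace}) for $v$, we find that the first two terms of Eq.~(\ref{H}) total at least $cN$. The coupling term is at most
\[
CJ\big(|h|\,\|v\|_\infty+\|p^\perp\|\,\|v\|\big)\le C(J^{-1/2}+R^{-1/2})N .
\]
Hence $H_J(0)[X]\ge cN$ for large $J$ and $s$.

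For general $X$, take a smooth partition $\phi_-^2+\phi_+^2=1$ that switches from $\phi_-$ to $\phi_+$ on $[t_1-3,t_1-2]$. Let $N$ refer to $\phi_+X$, and put $N_-=\|e^{\alpha t/2}\phi_-X\|^2$. In the core $V_\pm\ge c$, so $H_J(0)[\phi_-X]\ge cRN_-$.

By Eqs.~(\ref{kernel}) and (\ref{IMS}), the localization error is at most
\[
Cs^{-\alpha}(1+s-J)^{\alpha-2}\Big[\int_{t_1-4}^{t_1-1}|X|^2dt+\Big(\int e^{-\lambda|t|}|X|\,dt\Big)^2\Big].
\]
Since $J(1+s-J)\ge s$, the prefactor is at most $CJ^{-\alpha}(J/s)^2$. The bracket is at most $C[N_-+(s/J)^2N]$, because the $p_i$ are bounded in $L^1$ and vanish on $[t_1-4,t_1-1]$. The error is thus at most $CJ^{-\alpha}(N+N_-)$, and is absorbed.
\end{proof}

\subsubsection{Fixed azimuthal indices}

We write $X\rightharpoonup(h,\chi)$ if $\|X\|_s$ is bounded, $h$ converges, and $\chi$ converges uniformly on $I$. By Lemma~\ref{phase}, every bounded sequence has such a subsequence. Measuring $t$ from $\ln a$, define on $\mathbb C^2\times H^1(0,\ell)$
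\begin{equation}\label{F}
\begin{split}
F_J(\omega)[h,\chi]={}&T|h_1|^2+x^{2\nu}S|h_2|^2+\int_0^\ell e^{2\nu t}\big(|\chi'|^2+\eta J^2|\chi|^2\big)dt\\
&-2(J-\omega)\RE\bar h_1\chi(0)+2x^{2\nu}(J-x^\alpha\omega)\RE\bar h_2\chi(\ell).
\end{split}
\end{equation}
Call $(\tilde h,\tilde\chi)$ a test pair if $\tilde\chi$ is smooth and constant near each endpoint. Test pairs are dense. We extend $\tilde\chi$ by constants and lift the pair to $\tilde X=(\sum\tilde h_ip_i,\,sf\tilde\chi)$, which is bounded in $\|\cdot\|_s$. Put $c_*=\alpha\rho a^{2\nu}/2$.

\begin{lemma}\label{limit}
Fix $J\ge1$, and let $X\rightharpoonup(h,\chi)$ and $\omega_s\to\omega$. Then the sesquilinear forms satisfy $H_J(\omega_s)(\tilde X,X)\to c_*F_J(\omega)((\tilde h,\tilde\chi),(h,\chi))$ for every test pair. Moreover,
\begin{equation}\label{garding}
\liminf\big(\RE H_J(\omega_s)[X]-c\|X\|_s^2\big)\ge-C(|h|^2+\|\chi\|_\infty^2).
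\end{equation}
For real $\omega$, $\liminf H_J(\omega)[X]\ge c_*F_J(\omega)[h,\chi]$.
\end{lemma}

\begin{proof}
Write $L_++D_J=M+(D_J-D_1)$, where $D_J-D_1=(J^2-1+o(1))D_1$. Lemma~\ref{amp}(iii) and the identity $\sigma a^\eta=\alpha\rho x^{-\eta}G$ give the terms with $T$ and $S$. The component $p^\perp$ does not contribute, since $D_1=O(s^{-2})$.

By Eq.~(\ref{out}), $v\to\sqrt\rho\,e^{\nu t}\chi1_I$ in $L^2$, and $\|e^{\alpha t/2}v\|$ is bounded. Equation~(\ref{fixedJ}) then gives the term $\eta J^2|\chi|^2$.

In the polarized form of Eq.~(\ref{Q}), put $t'=t+\xi$. The measures $s^2\xi^2k_s(\xi)d\xi$ concentrate at $0$, with mass tending to $\alpha$. Since $Q$ is bounded, the Cauchy--Schwarz inequality lets us discard $|\xi|>s^{-1/2}$. It also lets us replace $f(t)f(t+\xi)[\tilde\chi(t+\xi)-\tilde\chi(t)]/\xi$ by its uniform limit $\rho e^{2\nu t}\tilde\chi'$, which is supported inside $I$. Moving the remaining difference quotient onto this smooth function gives the term $|\chi'|^2$.

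Lemma~\ref{amp}(i,ii) gives
\[
\ip{p_i}{sB_Jv}\to\mp\tfrac12\alpha\rho Je^{2\nu t_i}\chi(t_i),\qquad
\ip{p_i}{e^{\alpha t}v}\to\mp\tfrac12\rho e^{2t_i}\chi(t_i).
\]
The couplings to $p^\perp$ vanish. Indeed, $\|e^{\alpha t/2}p^\perp\|\to0$ and $p^\perp\to0$ weakly in $L^2$, while $sB_Jv$ converges strongly. This yields the second line of Eq.~(\ref{F}).

The same coupling limits and Lemma~\ref{amp}(iii,iv) give Eq.~(\ref{garding}). For the last assertion, apply Eq.~(\ref{garding}) to $X-\tilde X$ and let the test pair approach $(h,\chi)$.
\end{proof}

For given endpoint values $\chi_1=\chi(0)$ and $\chi_2=x^\nu\chi(\ell)$, the minimum of the integral in Eq.~(\ref{F}) is
\[
c_+|\chi_1|^2-2c_0\RE\bar\chi_1\chi_2+c_-|\chi_2|^2 .
\]
Thus $F_J$ is the direct sum of a positive form and a $4\times4$ matrix in $(h_1,x^\nu h_2,\chi_1,\chi_2)$. The determinant of that matrix is $\mathcal D_J(\omega)$. For real $\omega$ its index, meaning the number of negative directions, is at most $2$, and equals $2$ for large $|\omega|$.

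\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Transfer of the index.} Let $\omega$ be real with $\mathcal D_J(\omega)\ne0$, and let $n$ be the index of $F_J(\omega)$. We claim that, for large $s$, $H_J(\omega)$ has a negative subspace of dimension $n$ and no nonpositive subspace of dimension $n+1$.

For the first part, lift a maximal negative subspace consisting of test pairs. If the second part failed, there would be unit vectors $X$ with $H_J(\omega)[X]\le0$ that are $H_J(\omega)$-orthogonal to the lifts. By Lemma~\ref{limit}, their limit is nonpositive for $F_J(\omega)$ and $F_J(\omega)$-orthogonal to a maximal negative subspace. It is therefore zero, which contradicts Eq.~(\ref{garding}).

\emph{Stability.} By Lemma~\ref{large}, only finitely many $J$ remain. Let $X$ be an eigenvector with a nonreal eigenvalue.

For $J=0$, $L_-v$ is a nonzero multiple of $e^{\alpha t}p$, so $p\perp e^{\alpha t}f$. Minimality of the VS gives $\ip p{L_+p}\ge0$. Then $H_0(0)[X]=0$ forces $L_-v=0$. Hence $p=0$, and the other equation gives $v=0$.

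For $J=1$, the translation mode has $\Sigma[Z]=0$, because $\int UU_r\,dr=0$. It is also $\Sigma$-orthogonal to $X$. So $H_1(1)$ vanishes on the two-dimensional span of $X$ and $Z$. But for $J=\omega=1$ we have $T=1$ and $S=-1$, and $h_1$ decouples. Thus $F_1(1)$ is positive on $\{h_2=0\}$ and is nondegenerate with index $1$. This contradicts the claim.

For $J\ge2$, the index changes by one at each of the four simple roots. Its successive values are $2,1,0,1,2$ or $2,1,2,1,2$. In the first case some $H_J(\omega)$ is positive, which excludes $X$.

In the second case, choose $\omega_1<\omega_2<\omega_3$ with indices $1,2,1$. Let $\mathcal Y$ be the $\Sigma$-orthogonal complement of $X$. It is also the $H_J(\omega)$-orthogonal complement for every real $\omega$. A negative vector of $H_J(\omega_1)$ in $\mathcal Y$ would span a nonpositive plane with $X$. So $H_J(\omega_1)\ge0$ on $\mathcal Y$, and likewise $H_J(\omega_3)\ge0$ there. Since $H_J$ is affine in $\omega$, we get $H_J(\omega_2)\ge0$ on the hyperplane $\mathcal Y$. This contradicts index $2$.

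\emph{Instability.} Let $\omega_*$ be a nonreal root. Take a small closed disk around it that avoids the real axis and the other roots. Suppose that, along a subsequence, the disk contains no eigenvalue. In the disk, $H_J(\omega)$ is a compact perturbation of the invertible operator obtained by setting $U=0$. It is therefore invertible from the form domain to its dual.

On the boundary circle, the inverses are uniformly bounded with respect to $\|\cdot\|_s$. Otherwise there would be unit vectors $X$ with $H_J(\omega_s)X\to0$ in the dual norm. Their limit would lie in the kernel of $F_J$, and so vanish, contradicting Eq.~(\ref{garding}). By the maximum principle, the inverses are also bounded at $\omega_*$.

Now $F_J(\omega_*)$ has a left null vector. It has some $h_i\ne0$, because the integral in Eq.~(\ref{F}) is positive. Solve $H_J(\omega_*)(X',X)=\bar h_i(X')$ for all $X'$. The solutions $X$ are bounded, so Lemma~\ref{limit} gives a solution of the corresponding equation for $F_J(\omega_*)$. Testing it with the left null vector gives a contradiction. Hence eigenvalues converge to $\omega_*$, and likewise to $\bar\omega_*$.
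\end{proof}

\subsection{The stability domains}

We now prove Theorem~\ref{T2}. Put
\[
d=1-x^{-\alpha},\qquad \omega=Jx^{-\alpha}-u,\qquad \Phi=\eta T-d^2c_- .
\]
The value $u=0$ describes a wave that rotates with the outer rim. For $S\ne0$,
\begin{equation}\label{det}
\mathcal P(u):=\frac{\mathcal D_J}{TS}=\Big[c_+-\frac{(Jd+u)^2}T\Big]\Big[c_--\frac{x^{2\alpha}u^2}S\Big]-c_0^2,\qquad \mathcal P(0)=\frac{J^2\Phi}T .
\end{equation}

\begin{lemma}\label{roots}
(i) If $S>0$ and $\Phi>0$, then $\mathcal D_J$ has four distinct real roots.

(ii) If $S<0$ and $\Phi>\frac12\eta|S|x^{-2\alpha}(1+x^{2\kappa})$, then $\mathcal D_J$ has a nonreal root.
\end{lemma}

\begin{proof}
(i) $\mathcal P$ is positive at $0$ and at $\pm\infty$. It is negative at the two zeros of the second bracket.

(ii) Put $n=\eta J^2/c_-$ and $\xi^2=x^{2\alpha}u^2/(|S|c_-)$. The real roots solve $g(u)=|Jd+u|$, where $g>0$ and
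\[
g^2=T\,\frac{n+c_+\xi^2}{1+\xi^2}=Tn+\frac{Tc_0^2}{c_-}\,\frac{\xi^2}{1+\xi^2}.
\]
The function $g$ is even and bounded, and it increases with $|u|$. The ratio $g/|u|$ decreases with $|u|$. Differentiation shows that $g$ is concave where $\xi^4\ge n/c_+$. Since $n/c_+=(\kappa^2-\nu^2)/(K^2-\nu^2)\le\tanh^2\kappa\ell$, this includes the range $\xi^2\ge\tanh\kappa\ell$.

In the remaining range,
\[
(c_-/c_0)^2(1+\xi^2)\le\cosh^2\kappa\ell\,(1+\tanh\kappa\ell)=\tfrac12(1+x^{2\kappa}).
\]
There the Cauchy--Schwarz inequality and the hypothesis give
\[
\frac{(Jd+u)^2}{g^2}\le\frac1T\Big[\frac{d^2c_-}\eta+|S|x^{-2\alpha}\frac{c_-^2}{c_0^2}(1+\xi^2)\Big]<1 .
\]
By concavity, there is exactly one root with $u>0$, and it is simple. There is none in $[-Jd,0]$, since $g\ge g(0)>Jd$. For $u<-Jd$ the equation reads $(Jd+g)/|u|=1$, which has exactly one root, also simple. The other two roots are nonreal.
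\end{proof}

\subsubsection{Stability of wide rings}

For $x>x_*$ we have $G>1/3$, so $S>0$ for all $J\ge2$. It remains to check that $\Phi>0$. Put
\[
Y=T/d^2,\qquad w=d^{-2}-1,\qquad b=\frac{J^2-1}{1+2\eta}\ge\frac3{1+2\eta}>1 .
\]
Since $K^2=\kappa^2+c_0^2$, the condition $\Phi>0$ is equivalent to $Y(\eta Y+1-\eta)-J^2>c_0^2/\eta$. Now $\kappa\ge\alpha/2$, so $c_0^2\le\alpha^2w/(1+d)$. It therefore suffices that
\begin{equation}\label{suff}
Y(\eta Y+1-\eta)-J^2>\frac{\alpha^2w}{\eta(1+d)} .
\end{equation}
From $1/x=(1-d)^{1/\alpha}\le1-d/\alpha$ we get
\begin{equation}\label{Glow}
x^{-\eta}G\ge\frac d{2\alpha-d}.
\end{equation}
Also
\[
\frac1{d(2\alpha-d)}-\frac1{1+2\eta}=\frac w{1+2\eta}\cdot\frac d{1+d}\cdot\frac{2\alpha-1-d}{2\alpha-d}\ge\frac d{1+d}\,\frac{2\eta w}{(1+2\eta)^2}.
\]
Hence $Y\ge1+b+w'$, where one may always take $w'=w$. If $d\ge1/2$ and $\eta\ge1/4$, the last display is at least $2w/27$, and one may take $w'=11w/9$. The left side of Eq.~(\ref{suff}) is then at least
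\begin{equation}\label{low}
\eta b(b-1)+(1+\eta+2\eta b)w'+\eta w'^2 .
\end{equation}
The first term is bounded below by a positive constant, uniformly in $J$, whereas $w\to0$ as $x\to\infty$. This proves part (a).

Next let $\eta\ge3/10$ and $x\ge x_*$. The bound $G<(x-1)/2$ gives $x_*>5/3$. So $x^\alpha-1\ge8\alpha/9>1$, and $d>1/2$. By the inequality of arithmetic and geometric means, (\ref{low}) is at least
\[
\frac{11w}9\Big[1+\eta+\frac{2\eta}{1+2\eta}\big(3+\sqrt{6-6\eta}\big)\Big].
\]
The right side of Eq.~(\ref{suff}) is at most $\frac23w(\eta+2+1/\eta)$. For $3/10\le\eta\le1/2$, the required comparison follows from
\[
\frac{11}9\Big[\frac{13}{10}+\frac38(3+\sqrt3)\Big]>3.757>\frac{169}{45}.
\]
For $\eta\ge1/2$ it follows from $11/3>3$. Thus $\Phi>0$ for all $J\ge2$ and $x\ge x_*$, and every $x>x_*$ is stable.

\subsubsection{Instability below the threshold}

Take $J=2$. As $x\uparrow x_*$, $S$ tends to $0$ from below, while $\Phi$ has a positive limit. So Lemma~\ref{roots}(ii) applies just below $x_*$.

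Now let $\alpha\ge3/2$ and $1<x<x_*$. Since $x_*<2$, we have $d<3/4$. For $J=2$, $\alpha^2-\kappa^2=\frac34(2-\alpha)^2\ge0$. Put $q=1-d+d^2/2$ and $m_0=3d/(2\alpha-d)$. Then $\kappa\le\alpha$ and Eq.~(\ref{Glow}) give
\begin{gather*}
\tfrac12x^{-2\alpha}(1+x^{2\kappa})\le q,\qquad c_-\le\alpha\coth\alpha\ell=\frac{2\alpha q}{d(2-d)},\\
T\ge1+m_0,\qquad |S|\le1-m_0 .
\end{gather*}
The hypothesis of Lemma~\ref{roots}(ii) therefore follows from
\[
\frac{2q}{2-d}<\frac\eta\alpha\Big(1-\frac d2\Big)+\frac{3(1+q)\eta}{\alpha(2\alpha-d)} .
\]
Here $\eta/\alpha\ge1/3$. Also $3(3-d)\eta-\alpha(2\alpha-d)=(2\alpha-3)(3-d-\alpha)\ge0$. So the right side exceeds the left by at least
\[
\frac{2-d}6+\frac{1+q}{3-d}-\frac{2q}{2-d}=\frac{d(8-11d+2d^2)}{6(2-d)(3-d)}>0 .
\]
This completes part (b).

\subsubsection{The second stability window}

Put $x=1+\mu\eta$. In this subsection, limits refer to $\eta\to0$ in the polynomials. Theorem~\ref{T1} is then applied at each fixed $\eta$. Note that $d$, $\ell$ and $2G$ all equal $\mu\eta(1+O(\eta))$.

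Treat $j=J^2$ as a real variable. The function $S$ increases with $j$ and vanishes at $j_S=1+1/G$. The partial-fraction series of $\coth$ gives $\partial K/\partial(\kappa^2)\le\ell/3$. Hence, for small $\eta$ and all $j$,
\[
\partial\Phi/\partial j\ge\eta\,(x^{-\eta}G-d^2\ell/3)>0 .
\]
We choose $x$ so that $S$ and $\Phi$ change sign at the same $j$. The functions $\eta j_S$ and
\[
\frac{\Phi(j_S)}\eta=1+x^{-\eta}-\frac{d^2}{\eta\ell}\,(\ell K-\nu\ell)
\]
extend analytically in $(\eta,\mu)$ to $\eta=0$, where they equal $2/\mu$ and $2-\mu$. The implicit function theorem gives an analytic $\mu(\eta)=2+O(\eta)$ with $\Phi(j_S)=0$. This defines $x_0=1+\mu(\eta)\eta$.

Along this curve, $\eta j_S$ is analytic and tends to $1$. So $j_S$ is strictly monotone for small $\eta$, and is the square of an integer only for a sequence $\eta\to0$. We exclude that sequence. Every integer $J\ge2$ then satisfies either $S,\Phi>0$ or $S,\Phi<0$. Lemma~\ref{roots}(i) covers the first case.

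In the second case, $\mathcal P$ is negative at $0$ and at $\pm\infty$, and positive at $u=-Jd$. There are four distinct real roots if $\mathcal P(u_1)>0$ for some $u_1>0$. Put $m=(J^2-1)G\in[3G,1)$, and take $u_1=(1-d)\sqrt{1-m}$. Then
\[
\frac{\mathcal P(u_1)}{c_-+1}=\frac{\eta J^2}{c_-}+\frac{c_0^2}{c_-(c_-+1)}-\frac{(Jd+u_1)^2}T .
\]
The following estimates are uniform in $J$. Since $\eta J^2$ is bounded, $K=\ell^{-1}+O(\ell)$ and $c_0^2=\ell^{-2}+O(1)$. As $1-2\nu=\eta$, the middle term is $1+O(\eta^2)$. Next, $J+1\ge3$ gives $(J-1)d\le(2/3+o(1))m$. Therefore
\[
Jd+u_1\le1+(J-1)d-\tfrac12(1-d)m\le1+m/5 .
\]
Since $T=1+(1-o(1))m$, we get $(Jd+u_1)^2/T\le1-m/5$. Finally $m\ge3G\ge c\eta$, so $\mathcal P(u_1)>0$. Hence $x_0$ is stable, and so are all nearby ratios.

It remains to treat a fixed $\mu\ne2$. For $\mu>2$, take the least integer $J$ with $S>0$. For $\mu<2$, take the greatest integer $J$ with $S<0$. Then $S\to0$, $T\to2$ and $\eta J^2\to2/\mu$. Substitute $u=\sqrt{\mu\eta|S|}\,\xi$ in Eq.~(\ref{det}) and use $c_+c_--c_0^2=\eta J^2$. Locally uniformly in complex $\xi$,
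\[
\mathcal P\to\frac2\mu-1-\operatorname{sgn}(S)\,\xi^2 .
\]
In both cases the limit has nonzero imaginary roots. By Hurwitz's theorem, $\mathcal D_J$ has a nonreal root for small $\eta$. This proves part (c) and completes Theorem~\ref{T2}.

\section{Conclusion}\label{concl}

Fractional CQ media support spectrally stable VSs of every sufficiently large vorticity, for each L\'evy index $1<\alpha<2$. For $\alpha\ge1.3$, the stability of wide rings ends at the power (\ref{Pmin}). This is the point where $S$, the restoring force on the outer rim, vanishes for $J=2$. Near $\alpha=1$, thin rings regain stability when $S$ and $\Phi$ change sign between the same two azimuthal indices.

These findings agree qualitatively with two observations of Ref.~\cite{LMM}. One is the steep growth of the threshold power as $s$ increases or $\alpha$ decreases to $1.3$. The other is the suppression of the $J=2$ mode for $s=2$ at $\alpha=1$. A quantitative comparison that does not involve $\sigma$ follows from Lemma~\ref{profile}:
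\[
\frac{P\,(3/16-\beta)^{2/\alpha}}{s^2}\to\pi\rho(x^2-1)\Big(\frac{1+x^{-\eta}}{1+x}\Big)^{2/\alpha}.
\]
At $x=x_*$ this limit is about $2.6$ for $\alpha=1.9$ and $2.8$ for $\alpha=1.5$. The thresholds tabulated in Ref.~\cite{LMM} for $s=3$ give about $2.7$ and $4.2$, respectively.

The theorems are asymptotic in $s$ at fixed $\alpha$ and $x$. They give no explicit $s_0$, so they do not certify the computations for $s\le3$. They also do not cover $\alpha=1$, or the limit $P\to\infty$ at fixed $s$. Finally, spectral stability does not exclude a slow nonlinear instability of the kind discussed in Ref.~\cite{CM}. Finding the least vorticity at which the second window opens is a natural next problem.

\end{document}
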